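\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\probRT}{\textsc{Sorting by Reversals and Transpositions}\xspace}

\title{Approximating Reversal and Transposition Distance Below Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Hannenhalli and Pevzner, a signed permutation can be sorted by the minimum number of reversals in polynomial time. If transpositions of blocks are also allowed, the problem becomes {\sf NP}-hard, and the best known approximation ratio has been $2$ since the work of Walter, Dias, and Meidanis in 1998. We show that this ratio can be improved. For every $\varepsilon>0$, we give a deterministic polynomial-time algorithm with ratio $7/4+\varepsilon$.
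\end{abstract}

\section{Introduction}\label{sec:intro}
A central theorem of comparative genomics, due to Hannenhalli and Pevzner~\cite{HP99}, says that the reversal distance between two chromosomes with the same oriented genes is computable in polynomial time. Chromosomes do not evolve by reversals alone, however. A segment may also be cut out and pasted elsewhere, and the distance that counts both kinds of events is much less understood.

A \emph{signed permutation} $\pi=(\pi_1,\ldots,\pi_n)$ is a permutation of $\{1,\ldots,n\}$ whose elements carry signs. A \emph{reversal} replaces a segment $\pi_i,\ldots,\pi_j$ by $-\pi_j,\ldots,-\pi_i$. A \emph{transposition} exchanges two adjacent segments and changes no signs. For example, $(3,4,-2,-1)$ is sorted by one operation of each kind:
$$(3,4,-2,-1)\rightarrow(3,4,1,2)\rightarrow(1,2,3,4).$$
We study the following problem.

\begin{center}
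\fbox{\begin{minipage}{0.92\textwidth}
\probRT\\[3pt]
\begin{tabular}{@{}lp{0.85\textwidth}@{}}
\emph{Input:} & A signed permutation $\pi$.\\
\emph{Task:} & Find a shortest sequence of reversals and transpositions that transforms $\pi$ into $(1,\ldots,n)$.
\end{tabular}
\end{minipage}}
\end{center}

Walter, Dias, and Meidanis~\cite{WDM98} gave a $2$-approximation for this problem in 1998, and Oliveira, Brito, Dias, and Dias~\cite{OBDD19} proved that it is {\sf NP}-hard. The factor $2$ comes from counting cycles in the breakpoint graph. One can always gain one cycle per operation on average, and no operation gains more than two. To our knowledge, it has remained open whether any ratio below $2$ is achievable. Our main result answers this question.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$, \probRT has a deterministic polynomial-time $(7/4+\varepsilon)$-approximation algorithm.
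\end{theorem}

We compare our solution only with the classical lower bound in terms of odd cycles. Hence the proof also shows that the distance exceeds this bound by a factor of at most $7/4+o(1)$. An example shows that the factor can be $5/3$ or more (Proposition~\ref{prop:limit}). For unsigned permutations, we obtain ratio $21/8+\varepsilon$ (Corollary~\ref{cor:unsigned}). The constants that depend on $\varepsilon$ are large, and we do not optimize them.

\medskip
\noindent\textbf{Related work.}
The book~\cite{FLRTV09} and the survey~\cite{Survey24} cover genome rearrangement problems in detail. For transpositions alone, Bafna and Pevzner~\cite{BP98} obtained ratio $3/2$, Elias and Hartman~\cite{EH06} obtained $11/8$, and Bulteau, Fertin, and Rusu~\cite{BFR12} proved {\sf NP}-hardness.

For signed permutations, ratios below $2$ are known when the model is changed. Gu, Peng, and Sudborough~\cite{GPS99} added the \emph{transreversal}, which moves a segment and reverses it in one step. Lin and Xue~\cite{LX01} further allowed reversing two adjacent segments at once, and they reached ratio $7/4$. Hartman and Sharan~\cite{HS05} improved this to $3/2$, and Bader and Ohlebusch~\cite{BO07} extended their result to weighted operations. Eriksen~\cite{Eriksen02} gave an approximation scheme for the case when moving a segment costs twice as much as a reversal. None of these results beats $2$ for our problem, where a transposition costs one operation and a transreversal has to be replaced by two.

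For unsigned permutations, the ratio $3$ of~\cite{WDM98} was improved by Rahman, Shatabda, and Hasan~\cite{RSH08}. Combined with the cycle decomposition algorithm of Chen~\cite{Chen13}, their method gives $2.8334+\varepsilon$.

\medskip
\noindent\textbf{Overview of the proof of Theorem~\ref{thm:main}.}
The main idea is that transreversals become cheaper when many of them are done together. Imagine that the chromosome is cut into \emph{strands}, which can be reordered and reversed for free. We show that three transreversals on three different strands can then be simulated by five transpositions instead of six operations. Reordering strands is of course not free. We prove, however, that if the strands are glued together once in a random way, then any large set of independent transpositions of this kind can be executed with negligible overhead. Two earlier ideas are related to this one. Hannenhalli and Pevzner~\cite{HP95} mimic operations on several chromosomes by operations on their concatenation, and Elias and Hartman~\cite{EH06} save transpositions by sorting several small components together.

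It remains to find enough transreversals. By a standard reduction, we may assume that every cycle of the breakpoint graph has length two or three, and the number of these cycles is then a lower bound. A cycle of length two costs one operation. A cycle of length three costs at most two, and we have to save $1/4$ on average. Using the overlap matrix over $\mathrm{GF}(2)$, we show that one of six bounded configurations is always present, and that each of them gives the required saving. Such a configuration exists even if a bounded part of the chromosome must be avoided. This lets us choose consecutive configurations far from each other and process them in parallel.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} contains definitions and known facts. In Section~\ref{sec:strands}, we introduce strands and prove the amortization results. In Section~\ref{sec:steps}, we find the configurations. The algorithm is assembled in Section~\ref{sec:alg}. Section~\ref{sec:concl} discusses the limits of the method and some open problems.

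\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Genomes.}
A \emph{gene} has two \emph{extremities}. A \emph{genome} on a set of genes is a perfect matching on their extremities, and its edges are called \emph{links}. Genes and links form disjoint \emph{circles}. A genome is \emph{connected} if it has one circle. We write circles as cyclic words, and $\ov{X}$ denotes the word $X$ read backwards with all genes reversed.

For $k\in\{2,3\}$, a \emph{$k$-break} replaces $k$ links by $k$ new links on the same extremities, keeping none of the old ones~\cite{YAF05,AP08}. The old and the new links form an alternating cycle, so a $3$-break is a composition of two $2$-breaks. A \emph{reversal} is a $2$-break that turns a circle $XY$ into $X\ov{Y}$. Every other $2$-break is a \emph{fission} of a circle or a \emph{fusion} of two circles. A $3$-break that turns a circle $XYZ$ into a single circle produces $XZY$, $X\ov{Y}\,\ov{Z}$, $X\ov{Z}Y$, or $XZ\ov{Y}$. The first is a \emph{transposition}. The other three are the same operation up to a cyclic renaming of the blocks. We call it a \emph{transreversal} and always write it as
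$$XYZ\rightarrow X\ov{Y}\,\ov{Z}.$$
The block $X$ is its \emph{base}, and $Y$ and $Z$ are its \emph{flanks}.

For connected genomes $B$ and $G$, let $d(B,G)$ be the minimum number of reversals and transpositions that transform $B$ into $G$. A signed permutation $\pi$ corresponds to the circle $0\,\pi_1\cdots\pi_n$. Every reversal or transposition of a circle can be written so that the gene $0$ lies in $X$. Hence it is enough to approximate $d$.

A \emph{move} is a $2$-break or a transposition. For arbitrary genomes $B$ and $G$ on the same genes, $\delta(B,G)$ is the minimum number of moves that transform $B$ into $G$.

\medskip
\noindent\textbf{Breakpoint graphs.}
Color the links of $B$ black and the links of $G$ grey. Together they form the \emph{breakpoint graph}, which is a disjoint union of alternating \emph{cycles}. From now on, ``link'' means a link of the current genome, and ``edge'' means a grey edge. The \emph{length} of a cycle is the number of its edges. A cycle of length three is a \emph{triple}. We define
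$$\lambda(B,G)=\sum_{C}\lfloor \operatorname{length}(C)/2\rfloor,$$
where the sum is over all cycles.

Let $uv$ be an edge that is not a link, and let $uu'$ and $vv'$ be the links at its ends. We call them \emph{the links of} $uv$. To \emph{resolve} $uv$ is to replace them by $uv$ and $u'v'$. This $2$-break splits a cycle of length $\ell$ into cycles of lengths $1$ and $\ell-1$. In particular, any $j$ prescribed disjoint links can be created by at most $j$ $2$-breaks. A set $S$ of edges is \emph{proper} if it omits an edge of every cycle. Then $B*S$ denotes the result of resolving all edges of $S$, which does not depend on the order. Resolving any two edges of a triple $T$ gives the same $3$-break, and we say that it \emph{resolves} $T$.

The next two lemmas are standard~\cite{BP98,HP99,LX01}, and we recall their short proofs.

\begin{lemma}\label{lem:lower}
For connected genomes $B$ and $G$, $\lambda(B,G)\leq d(B,G)$.
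\end{lemma}

\begin{proof}
If there are $N$ genes and $c$ cycles of odd length, then $\lambda=(N-c)/2$. An operation replaces at most three cycles by at most three cycles, and $c\equiv N\pmod 2$. Hence it changes $c$ by at most two.
\end{proof}

\begin{lemma}\label{lem:simple}
Given connected genomes $B\neq G$, one can construct in polynomial time connected genomes $B'$ and $G'$ whose breakpoint graph consists of $\lambda(B,G)$ cycles, each of length two or three. A sequence of reversals and transpositions from $B'$ to $G'$ can be converted in polynomial time into one from $B$ to $G$ that is no longer.
\end{lemma}

\begin{proof}
Let $x_1\cdots x_{2\ell}$ be a cycle with $\ell\geq 4$, where $x_{2\ell}x_1$ is black. Add a gene with extremities $s$ and $t$. Replace the link $x_{2\ell}x_1$ by $x_1s$ and $tx_{2\ell}$, and replace the edge $x_5x_6$ by $x_5s$ and $tx_6$. Both genomes stay connected. The cycle splits into cycles of lengths $3$ and $\ell-2$, so $\lambda$ is unchanged. When no long cycle remains, remove every cycle of length one by merging the two genes that its link joins.

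A sequence for the new genomes applies to the unmerged genes as well. Deleting the added genes turns each operation into an operation of the same kind or into the identity.
\end{proof}

\noindent\textbf{The overlap form.}
Let $B$ be connected. Draw it as a circle and draw the edges as chords. We ignore cycles of length one. An edge is \emph{twisted} if it joins two left ends or two right ends of genes, and it is \emph{plain} otherwise. Resolving a twisted edge is a reversal, and resolving a plain edge is a fission. For distinct edges, put $\ip{e}{f}=1$ if they cross. Put $\ip{e}{e}=1$ if $e$ is twisted. All other values are $0$. We use Traldi's extension of the equality of Cohn and Lempel~\cite{CL72}.

\begin{proposition}[{\cite[Theorem~4]{Traldi11}}]\label{prop:nullity}
If $S$ is proper, then $B*S$ has $1+\nu$ circles, where $\nu$ is the nullity of the matrix $(\ip{e}{f})_{e,f\in S}$ over $\mathrm{GF}(2)$.
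\end{proposition}

Traldi states this for circuit partitions of $4$-regular graphs. Here the graph is obtained by contracting the grey edges, $B$ is an Euler circuit, and $B*S$ arises by changing the transitions at $S$. Brijder~\cite{Brijder17} explains this translation.

For every edge $e$ and every cycle $C$, we have $\sum_{f\in C}\ip{e}{f}=0$. If $e\notin C$, this holds because a closed polygon crosses $e$ an even number of times. If $e=uv\in C$ has links $uu'$ and $vv'$, then the other edges of $C$ lie on a path from $u'$ to $v'$, and $e$ separates $u'$ from $v'$ exactly when $e$ is twisted. Thus $\ip{\cdot}{\cdot}$ is a symmetric bilinear form on the space $\mathcal{V}$ spanned over $\mathrm{GF}(2)$ by the edges, modulo the sums of the cycles. The proper sets are the linearly independent sets. If $G$ is connected, then the form is nondegenerate, by Proposition~\ref{prop:nullity} applied to a maximal proper set. It follows that
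\begin{equation}\label{eq:radical}
\dim(\mathcal{W}\cap\mathcal{W}^{\perp})\leq \dim\mathcal{V}-\dim\mathcal{W}\quad\text{for every subspace }\mathcal{W}\subseteq\mathcal{V}.
\end{equation}

\section{Rearranging strands}\label{sec:strands}
In this section we relax the problem twice. First we allow several circles, and then we allow strands to be reordered. We finish by showing what the second relaxation saves.

The first relaxation costs nothing. The underlying fact, that a fission followed by a fusion amounts to two classical operations, goes back to Yancopoulos, Attie, and Friedberg~\cite{YAF05}. We need it for arbitrary sequences of moves.

\begin{lemma}\label{lem:circles}
A sequence of moves between two connected genomes can be converted in polynomial time into a sequence of reversals and transpositions that is no longer.
\end{lemma}

\begin{proof}
Say that a connected genome $H$ \emph{represents} a genome $B$ if the following holds for every circle $Z$ of $B$. Deleting the genes outside $Z$ from $H$ leaves $Z$, and every other circle of $B$ lies in a single \emph{gap} of $Z$, that is, between two consecutive genes of $Z$ in $H$. A connected genome is represented only by itself. We follow the given sequence and maintain a representation $H$.

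For a reversal or a transposition of $Z=z_1\cdots z_m$, write $H=z_1W_1\cdots z_mW_m$ and apply the same operation to $H$, treating each $z_iW_i$ as one gene. For a fission, we leave $H$ unchanged.

Consider a fusion that cuts $Z$ after the gene $z$ and cuts $Z'$ after the gene $z'$, in the direction of $H$. Let $I$ be the shortest segment of $H$ that contains $Z'$ and avoids $Z$. Write $H=XI'I''Y$, where $I=I'I''$, the word $I'$ ends with $z'$, and $Y$ ends with $z$. The words $X$ and $I''$ may be empty. The fused circle is the restriction of $XYI''I'$ or of $XY\ov{I'}\,\ov{I''}$ to $Z\cup Z'$. We reach the required word by at most two operations:
$$XI'I''Y\rightarrow XI''I'Y\rightarrow XYI''I'\qquad\text{or}\qquad XI'I''Y\rightarrow XI'\ov{Y}\,\ov{I''}\rightarrow XY\ov{I'}\,\ov{I''}.$$
Every third circle lies either in a gap of $Z'$ inside $I'$ or $I''$, or in a gap of $Z$ inside $XY$. These gaps remain contiguous, so the result represents the new genome.

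The sequence has equally many fissions and fusions. Hence we spend at most one operation per move.
\end{proof}

Now fix a set $P$ of genes, called \emph{ports}. Split each port $p$ into two genes $p'p''$, and leave the two new extremities unmatched. These are the \emph{free ends}. A genome $B$ then falls apart into \emph{strands}, which are paths between free ends, and \emph{loops}, which are circles without ports. A \emph{gluing} is a perfect matching $\gamma$ on the free ends, so $B\cup\gamma$ is again a genome. The gluing that restores every port is denoted by $\gamma_0$.

A $3$-break of $B$ is an \emph{open transposition} if its links lie on strands, and these strands can be concatenated into a circle in which the $3$-break is a transposition. There are three kinds of open transpositions:
\begin{description}
\item[(O1)] exchanging two adjacent inner segments of one strand,
\item[(O2)] moving an inner segment of one strand into another strand, in either orientation,
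\item[(O3)] any $3$-break whose links lie on three different strands.
\end{description}
To see that (O3) qualifies, label the extremities along the alternating hexagon so that
\begin{equation}\label{eq:label}
a^-a^+,\ b^-b^+,\ c^-c^+\quad\text{are replaced by}\quad a^-b^+,\ b^-c^+,\ c^-a^+.
\end{equation}
This is a transposition in every circle that visits $a^-,a^+,b^-,b^+,c^-,c^+$ in this order.

A \emph{round} is a set of $2$-breaks and open transpositions such that no strand or loop is cut by two of them. Our aim is to execute a round in $B\cup\gamma$ with little more than one move per member. We start with members that are spread over separate arcs.

\begin{lemma}\label{lem:arcs}
For every $s$, there is $s'$ with the following property. Suppose that a circle of $B\cup\gamma$ has three (two, respectively) disjoint arcs made of whole strands. Suppose also that $s'$ members of a round are of kind {\rm (O3)} (of kind {\rm (O2)}, respectively), and that each of them has one strand on each arc. Then some $2s$ of them can be executed by $2s$ transpositions and at most twelve $2$-breaks, leaving all other links as they were.
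\end{lemma}

\begin{proof}
In each case we form a new circle by at most six $2$-breaks on links between strands, make $2s$ transpositions, and undo the $2$-breaks.

Consider kind (O2) first. By the pigeonhole principle, we can select $2s$ members that take their segments from the same arc, and that either all preserve or all reverse the orientation of the segment. Close the two arcs into a circle, reversing one of them in the latter case. Now every selected member is a transposition, and executing it does not move the strands of the others.

Consider kind (O3). Let the arcs be $I$, $J$, and $K$. Label every member as in~\eqref{eq:label}, with its $a$-link on $I$, its $b$-link on $J$, and its $c$-link on $K$. By the pigeonhole principle and two applications of the Erd\H{o}s--Szekeres theorem~\cite{ES35}, we can select $2s$ members and orient the arcs so that the following holds. All their links point from $-$ to $+$ along the arcs. Moreover, if the members are numbered along $I$, then they appear monotonically along $J$ and along $K$.

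A transposition reverses the cyclic order of three segments that lie in its three different blocks. It preserves their cyclic order if two of them lie in the same block. We use this in two cases.

\medskip
\noindent\textbf{Case 1.} The numbers decrease along $J$ or along $K$. Form the circle $IJK$ and execute the members in their order. At every moment, the links that are still to be cut lie on three intact segments, one from each arc, and the next member cuts each segment at an extreme link. If the numbers decrease along $J$, then the remaining parts of $I$ and $J$ lie in the same block. Otherwise the remaining parts of $J$ and $K$ do. Thus the segments keep the cyclic order $I,J,K$, and every member is a transposition when its turn comes.

\medskip
\noindent\textbf{Case 2.} The numbers increase along all three arcs. Split the arcs between strands as $I_1I_2$, $J_1J_2$, and $K_1K_2$, so that the first $s$ members lie on $I_1,J_1,K_1$ and the last $s$ lie on $I_2,J_2,K_2$. Form the circle
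$$I_1\,I_2\,J_1\,K_2\,K_1\,J_2.$$
The segments of the two families alternate, and exactly one family is in the cyclic order $I,J,K$. Execute the first remaining member of that family. It is a transposition, and it cuts just before the remaining parts of the three segments of its family. Hence each block contains one segment of each family. Both cyclic orders are reversed, and the segments still alternate. So the two families can take turns until all $2s$ members are executed.
\end{proof}

Let $\mathcal{R}$ be a round that transforms $B$ into $B'$, and let $\gamma$ be a gluing. Keep only the strands and loops cut by $\mathcal{R}$. Following $\gamma$ through the other strands gives the \emph{induced gluing} of the kept free ends. Contract every maximal stretch of a kept strand or loop that contains no cut link into a single gene. We obtain \emph{reduced} versions of $B\cup\gamma$ and $B'\cup\gamma$, each with at most $6|\mathcal{R}|$ genes. Let $\cost(\mathcal{R},\gamma)$ be the distance $\delta$ between them. Then
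$$\delta(B\cup\gamma,B'\cup\gamma)\leq\cost(\mathcal{R},\gamma),$$
because each omitted path can be treated as part of a neighboring gene. If $\gamma$ is uniformly random, then by symmetry so is the induced gluing.

\begin{lemma}\label{lem:round}
For every $\eta>0$, there is $C(\eta)\geq 1$ such that for every round $\mathcal{R}$ and a uniformly random gluing $\gamma$,
$$\mathbb{E}[\cost(\mathcal{R},\gamma)]\leq(1+\eta)|\mathcal{R}|+C(\eta).$$
\end{lemma}

\begin{proof}
The $2$-breaks and the members of kind (O1) are moves for every gluing. We execute them first, and so we may assume that all $m$ members of $\mathcal{R}$ are of kinds (O2) and (O3). We work in the reduced genome and call the edges of the induced gluing \emph{glue links}. There are at most $3m$ of them. Put $\theta=\eta/3$ and $s=\lceil 12/\theta\rceil$. Take $s'$ from Lemma~\ref{lem:arcs}, and put $g=\lceil 12s'/\theta\rceil$.

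Let $\Gamma$ be the multigraph whose nodes are the members of $\mathcal{R}$ and whose edges are the glue links. Its degrees are at most six. A node is \emph{short} if it lies on a cycle of $\Gamma$ of length at most $g$, where self-loops and parallel edges count as cycles. Let $\sigma$ be the number of short nodes, and let $q$ be the number of free ends. If $q\leq 4g$, then $\sigma\leq g$. Otherwise, for $j\leq g$, there are at most $(5q)^j$ possible cycles of length $j$, and each occurs with probability at most $(2/q)^j$. In both cases, $\mathbb{E}[\sigma]\leq g^2 10^g$.

Initially, all nodes that are not short are \emph{pending}. Each rule below has the net effect of changing only links inside nodes. A closed trail of $\Gamma$ through a node contains a cycle through that node. Hence the following holds between applications of the rules.
\begin{itemize}
\item[$(*)$] If we leave a pending node and walk along a circle, then we pass more than $g$ glue links before we return to this node.
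\end{itemize}
In particular, there are at most $3m/g+3\sigma$ circles at the start. We apply two rules for as long as possible.

\medskip
\noindent\textbf{Rule 1.} Suppose that a pending node has cut links on two different circles. One of its new links joins an end of the first to an end of the second. Create this link by a $2$-break, which is a fusion. The node stops being pending.

\medskip
\noindent\textbf{Rule 2.} Suppose that Rule~1 does not apply and more than $\theta m$ nodes are pending. By $(*)$, every circle that carries a pending node has more than $g$ strands. So we can divide these circles into at most $6m/g$ intervals of at most $g$ consecutive strands each. Read every such circle starting from the beginning of an interval, and assign each pending node to the interval that contains its second strand. Some interval receives at least $\theta g/6\geq 2s'$ nodes, and $s'$ of them are of the same kind. By $(*)$, their first strands precede the interval, and their third strands, if they have any, follow it. Execute $2s$ of these nodes by Lemma~\ref{lem:arcs}. They stop being pending.

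\medskip
Rule~2 is applied at most $m/(2s)$ times. It uses at most $6m/s$ $2$-breaks in total, so it adds at most $6m/s$ circles. Every application of Rule~1 removes a circle. Hence Rule~1 is applied at most $3m/g+3\sigma+6m/s$ times.

At the end, we complete all unfinished nodes by $2$-breaks. The short nodes, the nodes handled by Rule~1, and the nodes that are still pending cost two moves each. Therefore,
$$\cost(\mathcal{R},\gamma)\leq m+\frac{6m}{s}+\sigma+\Big(\frac{3m}{g}+3\sigma+\frac{6m}{s}\Big)+\theta m\leq(1+\eta)m+4\sigma.$$
Taking expectations proves the lemma.
\end{proof}

We now count how many members of rounds are needed for a given rearrangement. A \emph{pattern} is a pair of connected genomes on the same set of letters, called \emph{blocks}, with one block declared \emph{open}. Take some strands of a genome and concatenate them into a circle. Call the places where they are joined \emph{junctions}. Suppose that some links cut this circle into blocks arranged as in the first genome of the pattern, and that the open block contains a junction. Replacing these links so that the blocks are arranged as in the second genome is a \emph{job} with this pattern.

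A pattern has \emph{price} $\alpha$ if any $k$ jobs with this pattern on pairwise disjoint sets of strands can be carried out in $\Oh(1)$ rounds, which have at most $k$ members each and at most $\alpha k+\Oh(1)$ members in total. The constants may depend only on the pattern. Prices are upper bounds, and all rounds below are constructed explicitly.

If we cut the circle of a job at a junction in the open block, we get a \emph{line}, that is, a linear concatenation of strands. We may treat lines as strands. Indeed, an open transposition of lines is also one of strands, because uncut strands can be deleted from the circle that witnesses it. Also, a reversal or a transposition of the circle of a job is a $2$-break or a member of kind (O1) on its line. This gives the following.

\begin{observation}\label{obs:price}
A pattern whose genomes are at distance $d$ has price $d$. If a pattern is a composition of two patterns, where the open block of each contains the original open block, then the sum of their prices is a price for it.
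\end{observation}

The next lemma is the source of our improvement.

\begin{lemma}\label{lem:transrev}
A transreversal has price $3/2$ if a flank is open, and price $5/3$ if the base is open.
\end{lemma}

\begin{proof}
We process the jobs in groups of two or three, with all groups working in parallel. At most two jobs are left over, and we do them by $2$-breaks.

Suppose that a flank is open. After reversing the line if necessary, a job has the form $XUVY\rightarrow X\ov{V}UY$. Two jobs are carried out by three open transpositions of kind (O2):
$$\begin{array}{cl@{\qquad}l}
 & X_1U_1V_1Y_1 & X_2U_2V_2Y_2\\[2pt]
\rightarrow & X_1U_1Y_1 & X_2U_2\ov{V_1}V_2Y_2\\[2pt]
\rightarrow & X_1\ov{V_1}V_2U_1Y_1 & X_2U_2Y_2\\[2pt]
\rightarrow & X_1\ov{V_1}U_1Y_1 & X_2\ov{V_2}U_2Y_2.
\end{array}$$

Suppose that the base is open. Then a job has the form $XUVY\rightarrow X\ov{U}\,\ov{V}Y$. Three jobs are carried out by five open transpositions of kind (O3). In each row we cut the three lines at the bars, and we rejoin the six halves to get the next row:
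$$\begin{array}{cl@{\qquad}l@{\qquad}l}
 & X_1\mid U_1V_1Y_1 & X_2\mid U_2V_2Y_2 & X_3\mid U_3V_3Y_3\\[2pt]
\rightarrow & X_1\mid\ov{X_3} & X_2U_1\mid V_1Y_1 & \ov{Y_2}\,\ov{V_2}\,\ov{U_2}U_3\mid V_3Y_3\\[2pt]
\rightarrow & X_1\ov{U_1}\mid\ov{X_2} & X_3\ov{U_3}U_2\mid V_2Y_2 & \ov{Y_3}\,\ov{V_3}V_1\mid Y_1\\[2pt]
\rightarrow & X_1\ov{U_1}\,\ov{V_1}V_3\mid Y_3 & X_2\ov{U_2}\mid U_3\ov{X_3} & \ov{Y_1}V_2\mid Y_2\\[2pt]
\rightarrow & X_1\ov{U_1}\,\ov{V_1}\mid V_3U_3\ov{X_3} & X_2\ov{U_2}\,\ov{V_2}\mid Y_1 & \ov{Y_2}\mid Y_3\\[2pt]
\rightarrow & X_1\ov{U_1}\,\ov{V_1}Y_1 & X_2\ov{U_2}\,\ov{V_2}Y_2 & X_3\ov{U_3}\,\ov{V_3}Y_3.
\end{array}$$
This proves both bounds.
\end{proof}

We need one more pattern, in which the $3$-break cannot be separated from a $2$-break.

\begin{lemma}\label{lem:coupled}
Let a pattern consist of a $2$-break and a $3$-break on disjoint sets of links. Suppose that each of them alone splits the circle into exactly two circles, and that together they give one circle. Then the pattern has price $5/2$, whichever block is open.
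\end{lemma}

\begin{proof}
We first note that a $3$-break that cuts exactly two lines and produces two lines and no loop is a job of price $3/2$. Of the three perfect matchings on the four ends, only one fails to close the old lines into a single circle, and only one fails for the new lines. Take a matching that works for both. The $3$-break becomes a transposition or a transreversal, and two of its three blocks contain a junction. For a transreversal, one of these two blocks is a flank, and Lemma~\ref{lem:transrev} applies.

Now take two jobs with the given pattern, on lines $\Lambda_1$ and $\Lambda_2$. The $2$-break of the first job would remove a segment $K_1$ from $\Lambda_1$ and close it into a loop by a new link $\kappa$. The $3$-break of the second job would split a loop $K_2$ off $\Lambda_2$. The $2$-break of the second job fuses $K_2$ with the rest, so exactly one of its links, say $\beta$, lies on $K_2$. We proceed in four phases.
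\begin{enumerate}
\item Move the segment $K_1$ into $\Lambda_2$ at $\beta$. This is of kind (O2).
\item Apply the $3$-break of the first job. It has links both on $K_1$ and on the rest of $\Lambda_1$, so it cuts both lines. The result is the same as finishing the first job and then applying a $2$-break to $\kappa$ and $\beta$. These two links lie on different lines, so we get two lines and no loop. The two halves of $\Lambda_2$ separated by $\beta$ are now on different lines.
\item Apply the $3$-break of the second job. Since $\beta$ lies on $K_2$, this $3$-break has links on both halves of $\Lambda_2$, so it cuts both lines. We again get two lines and no loop. One is the finished first line with $K_2$, opened at $\beta$, inserted at $\kappa$. The other consists of the remaining genes of $\Lambda_2$.
\item Move the segment $K_2$ into the other link of the second $2$-break, in the orientation that this $2$-break prescribes. This is of kind (O2), and it restores $\kappa$.
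\end{enumerate}
Both jobs are now finished. We run each phase for all pairs of jobs in parallel, and we do a leftover job by $2$-breaks. A pair costs $1+3/2+3/2+1=5$.
\end{proof}

\section{Triples and the overlap form}\label{sec:steps}
Throughout this section, $B$ and $G$ are connected genomes on $N$ genes, and all cycles have length at most three.

The three edges of a triple $T$ are the nonzero vectors of a plane in $\mathcal{V}$. The \emph{rank} of $T$ is the rank of the form on this plane. The links of $T$ cut $B$ into three arcs, and Proposition~\ref{prop:nullity} tells us what resolving $T$ does to them.
\begin{itemize}
\item If $T$ has rank two, we get one circle. The $3$-break is a transposition if all edges of $T$ are plain, and a transreversal otherwise.
\item If $T$ has rank one, we get two circles. So exactly one arc $I_T$, the \emph{inner arc}, is closed up by an edge $r_T$ that joins its two ends. Let $x_T$ and $y_T$ be the links at the ends of $I_T$, and let $z_T$ be the third link. If $B=I_TUV$, then the new circles are $I_T$ and $U\ov{V}$. The edge $r_T$ is plain and is orthogonal to the plane of $T$. The other two edges are twisted, and they join $z_T$ to $x_T$ and to $y_T$.
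\item If $T$ has rank zero, then each arc is closed up by a plain edge.
\end{itemize}

A \emph{step} is a nonempty proper set $S$ such that $B*S$ is connected, together with a choice of an open block among the blocks into which the links of $S$ cut $B$. A step thus defines a pattern. Let $t(S)$ be the number of triples that have an edge in $S$. The step is \emph{efficient} if it has at most $7$ edges and at most $11$ links, its open block has at least $N/11$ genes, and its pattern has price $|S|-t(S)/4$. Unless we say otherwise, the open block is a longest block. When we include a triple in a step, we mean two of its edges.

Two kinds of steps are efficient by Observation~\ref{obs:price} and Lemma~\ref{lem:transrev}:
\begin{description}
\item[(S1)] a twisted edge of a cycle of length two, with price $1$,
\item[(S2)] a triple of rank two, with price $5/3\leq 2-1/4$.
\end{description}
The next four lemmas give the other kinds.

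\begin{lemma}\label{lem:plain}
Let $T$ be a triple of rank one, and let $e$ be a plain edge with $\ip{r_T}{e}=1$. Then $T$ and $e$ form an efficient step.
\end{lemma}

\begin{proof}
The edge $e$ is not in $T$. Let $u$ be a twisted edge of $T$. In the Gram matrix of $r_T,u,e$, the first row is $(0,0,1)$ and the middle entry is $1$. Hence the matrix is nonsingular, and resolving $T$ and $e$ gives one circle. Each of them alone gives two circles. By Lemma~\ref{lem:coupled}, the price is $5/2=3-2/4$.
\end{proof}

\begin{lemma}\label{lem:zero}
Let $T$ be a triple of rank zero. Let $e$ and $f$ be plain edges such that $\ip{e}{\cdot}$ and $\ip{f}{\cdot}$ are linearly independent on the plane of $T$. Then $T$, $e$, and $f$ form an efficient step.
\end{lemma}

\begin{proof}
The Gram matrix has the form $\left(\begin{smallmatrix}0&Q\\ Q^{\top}&*\end{smallmatrix}\right)$ with $Q$ invertible. So the set is proper, and resolving it gives one circle. We show that the pattern has distance at most three, which is enough since $3\leq 4-3/4$. This is essentially the $(0,2,2)$-sequence of Bafna and Pevzner~\cite{BP98}.

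Suppose that $e$ and $f$ cross. Resolving them gives one circle and reverses no gene. After that, $T$ has rank two and its edges are still plain, so it is resolved by a transposition. We used three moves, and Lemma~\ref{lem:circles} applies.

Suppose that they do not cross. By independence, $e$ and $f$ join two different pairs of the arcs of $T$. Up to exchanging $e$ and $f$, we can number the blocks so that the arcs are $123$, $45$, and $67$, the links of $e$ are $1|2$ and $6|7$, and the links of $f$ are $2|3$ and $4|5$. Block $2$ is absent if $e$ and $f$ share a link. The resulting circle is $1762543$, and it is reached by the transpositions
$$1234567\rightarrow 1256347\rightarrow 1254763\rightarrow 1762543.$$
The same sequence works without block $2$.
\end{proof}

Let $\mathcal{T}$ be a set of triples of rank one such that $\ip{r_T}{r_{T'}}=0$ for all $T,T'\in\mathcal{T}$. Choose a twisted edge $u_T$ in each $T\in\mathcal{T}$. Let $D(\mathcal{T})$ be the digraph on $\mathcal{T}$ in which $T\rightarrow T'$ if $\ip{r_T}{u_{T'}}=1$. It has no self-loops. For $T'\neq T$, the links $x_{T'}$ and $y_{T'}$ are either both inside or both outside $I_T$, and $T\rightarrow T'$ means that $z_{T'}$ is on the other side. In particular, the digraph does not depend on the choice of the twisted edges.

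\begin{lemma}\label{lem:cycle}
If $D(\mathcal{T})$ has a directed cycle of length two or three, then there is an efficient step that uses only triples of $\mathcal{T}$.
\end{lemma}

\begin{proof}
Let $T\rightarrow T'$, and let $u$ be a twisted edge of $T'$. One link of $u$ lies on $I_T$, and we call it \emph{inner}. The other is \emph{outer}. Reading $B$ in a suitable direction, we can write $B=X_1X_2X_3X_4X_5$, where $I_T=X_1X_2$, the links of $u$ are $X_1|X_2$ and $X_3|X_4$, and $z_T$ is $X_4|X_5$. Resolving $u$ is a reversal, and it gives the circle $(\ov{X_2}X_4)(X_5)(X_1\ov{X_3})$. Resolving $T$ is then the transreversal with base $\ov{X_2}X_4$. So if $X_5$ or $X_1$ is open, then $T$ and $u$ form a step of price $1+3/2=3-2/4$.

We call $X_5X_1$ the \emph{cheap arc} of $(T,u)$. It is the arc between $z_T$ and the inner link that avoids the outer link. It suffices to cover $B$ by at most three cheap arcs, because then one of them contains a block with at least $N/6$ genes. We use the following fact:
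\begin{equation}\label{eq:outside}
\text{if $T'\rightarrow T$, then $x_{T'}$ and $y_{T'}$ lie outside $I_T$.}
\end{equation}
Indeed, otherwise $r_{T'}$ would not separate any two links of $T$.

Suppose that $T\rightarrow T'\rightarrow T$. By~\eqref{eq:outside}, $z_{T'}$ lies on $I_T$. The links $x_{T'}$ and $y_{T'}$ separate $z_T$ from $I_T$, so one of them lies on each of the two arcs between $z_T$ and $z_{T'}$. Hence these two arcs are the cheap arcs given by the two twisted edges of $T'$.

Suppose now that there is no directed cycle of length two, and let $T_1\rightarrow T_2\rightarrow T_3\rightarrow T_1$. We write $I_i,x_i,y_i,z_i$ for the objects of $T_i$, with indices modulo three. By~\eqref{eq:outside}, $x_{i-1}$ and $y_{i-1}$ lie outside $I_i$. Since $T_i\not\rightarrow T_{i-1}$, so does $z_{i-1}$. The links $x_{i+1}$ and $y_{i+1}$ separate two links of $T_{i-1}$, so they cannot lie inside $I_i$ either. Thus the three inner arcs are disjoint, and $z_{i+1}$ lies on $I_i$. Consider the pair formed by $T_i$ and a twisted edge of $T_{i+1}$. Its inner link is $z_{i+1}$. Its outer link is at an end of $I_{i+1}$, which contains $z_{i+2}$. So its cheap arc is the arc between $z_i$ and $z_{i+1}$ that avoids $z_{i+2}$. These three arcs cover $B$.
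\end{proof}

\begin{lemma}\label{lem:path}
If $D(\mathcal{T})$ has a walk $T_1\rightarrow T_2\rightarrow T_3\rightarrow T_4$, then there is an efficient step that uses only triples of $\mathcal{T}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cycle}, we may assume that there is no directed cycle of length at most three. Then the four triples are distinct. Writing $r_i$ and $u_i$ for the edges of $T_i$, we have $\ip{r_i}{u_{i+1}}=1$ and $\ip{r_i}{u_\ell}=0$ for $\ell\leq i\leq 3$.

We claim that for every $j\in\{1,2,3,4\}$, the Gram matrix of $r_j,\ldots,r_3,u_j,\ldots,u_4$ is nonsingular. Let $v=\sum a_\ell u_\ell+\sum b_ir_i$ be a combination of these vectors that is orthogonal to all of them. Pairing $v$ with $r_3,\ldots,r_j$, in this order, gives $a_4=\cdots=a_{j+1}=0$. Pairing it with $u_j$ then gives $a_j=0$. Finally, pairing it with $u_{j+1},\ldots,u_4$, in this order, gives $b_j=\cdots=b_3=0$.

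So if we resolve $u_4$, $T_3$, $T_2$, and $T_1$ in this order, then every intermediate genome is connected. The step has $7$ edges and $11$ links. By Observation~\ref{obs:price} and Lemma~\ref{lem:transrev}, its price is $1+3\cdot 5/3=7-4/4$.
\end{proof}

We now show that these six kinds of steps cannot all be absent.

\begin{lemma}\label{lem:exists}
Let $F$ be a set of at most $f$ cycles. If there are more than $21f$ triples, then an efficient step with no edge in a cycle of $F$ exists and can be found in polynomial time.
\end{lemma}

\begin{proof}
Call the cycles outside $F$ and their edges \emph{allowed}. Each of the six configurations has bounded size, so we can search for all of them in polynomial time. Suppose that none occurs among the allowed cycles.

Let $\mathcal{T}$ be the set of allowed triples of rank one, and let $\mathcal{W}$ be the span of the allowed edges. Since (S1) and (S2) do not occur, $\mathcal{W}$ is spanned by the allowed plain edges and the edges $u_T$ for $T\in\mathcal{T}$. Since Lemma~\ref{lem:plain} does not apply, every $r_T$ with $T\in\mathcal{T}$ is orthogonal to all allowed plain edges. In particular, $D(\mathcal{T})$ is defined. Let $A$ be its adjacency matrix over $\mathrm{GF}(2)$. Since Lemma~\ref{lem:path} does not apply, $A^3=0$, and so $A$ has nullity at least $|\mathcal{T}|/3$. Every vector $b$ with $b^{\top}A=0$ gives a vector $\sum_T b_Tr_T$ in $\mathcal{W}\cap\mathcal{W}^{\perp}$, and this map is injective. The codimension of $\mathcal{W}$ is at most $2f$. By~\eqref{eq:radical}, $|\mathcal{T}|\leq 6f$.

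Let $\mathcal{W}'$ be the span of the edges of the cycles outside $F\cup\mathcal{T}$. Its codimension is at most $14f$. All these edges are plain, and all triples outside $F\cup\mathcal{T}$ have rank zero. Since Lemma~\ref{lem:zero} does not apply, the plane of each such triple contains a nonzero vector orthogonal to $\mathcal{W}'$. These vectors are linearly independent. By~\eqref{eq:radical}, there are at most $14f$ such triples.

Altogether there are at most $f+6f+14f=21f$ triples, a contradiction.
\end{proof}

\section{Approximation for \probRT}\label{sec:alg}
We derive Theorem~\ref{thm:main} from the following stronger statement, which bounds the length of the solution in terms of $\lambda$.

\begin{theorem}\label{thm:lambda}
For every $\varepsilon>0$, there are a constant $C_\varepsilon$ and a deterministic polynomial-time algorithm that, given connected genomes $B$ and $G$, transforms $B$ into $G$ by at most $(7/4+\varepsilon)\lambda(B,G)+C_\varepsilon$ reversals and transpositions.
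\end{theorem}

\begin{proof}
Let $\lambda=\lambda(B,G)\geq 1$. By Lemma~\ref{lem:simple}, we may assume that there are $\lambda$ cycles, each of length two or three. The number of genes is then $N\leq 3\lambda$. By Lemma~\ref{lem:circles}, it is enough to construct a sequence of moves.

Fix a small rational $\eta>0$. Choose integers $L$ and $k$ such that
$$322(1-\eta)^L\leq\eta\qquad\text{and}\qquad k\geq C(\eta)/\eta,$$
where $C(\eta)$ is the constant of Lemma~\ref{lem:round}. Put $f=44kL$. If $N<11L$, we simply resolve the edges one by one. So assume that $N\geq 11L$.

The algorithm first plans a sequence of steps, then chooses the ports, and finally chooses the gluing.

\medskip
\noindent\textbf{The plan.}
Starting from $B$, we repeatedly choose an efficient step and resolve its edges. The steps are grouped into consecutive \emph{batches} of $k$ steps, and the last batch may be smaller. Before choosing a step, we \emph{mark} the extremities of all links cut by the earlier steps of the current batch. At most $22k$ extremities are marked. A link of the current genome is \emph{near} if one of the $L$ genes on either side of it has a marked extremity. There are at most $f$ near links. We apply Lemma~\ref{lem:exists} to the set of cycles that contain a near link, and we obtain an efficient step that cuts no near link. We stop when at most $21f$ triples remain. The remaining edges are then resolved by $2$-breaks, which we call \emph{final}.

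Let $c_2$ and $c_3$ be the current numbers of cycles of lengths two and three, and let
$$\Phi=c_2+\tfrac{7}{4}c_3=(c_2+2c_3)-\tfrac{1}{4}c_3.$$
Initially $\Phi\leq 7\lambda/4$. A step $S$ decreases $c_2+2c_3$ by $|S|$ and decreases $c_3$ by $t(S)$. So it decreases $\Phi$ by its price $|S|-t(S)/4$. The number of final $2$-breaks is the last value of $c_2+2c_3$, which is at most $\Phi+21f/4$. Therefore,
\begin{equation}\label{eq:prices}
(\text{sum of the prices of all steps})+(\text{number of final $2$-breaks})\leq\tfrac{7}{4}\lambda+\tfrac{21}{4}f.
\end{equation}
There are at most $2\lambda$ steps, and hence at most $b=2\lambda/k+1$ batches.

\medskip
\noindent\textbf{The ports.}
With every step we associate at most $23$ \emph{windows} in the genome to which the step is applied. These are the runs of $L$ genes on both sides of each of its links, and one run of $L$ genes inside its open block. For a set $P$ of ports, a step is \emph{good} if each of its windows contains a port, and it is \emph{bad} otherwise.

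\begin{claim}\label{cl:ports}
In polynomial time we can find a set $P$ with $|P|+7\cdot(\text{number of bad steps})\leq 4\eta\lambda$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:ports}]
Put every gene into $P$ independently with probability $\eta$. The expectation of the left-hand side is at most $\eta N+7\cdot 2\lambda\cdot 23(1-\eta)^L\leq 4\eta\lambda$. Whether a step is bad depends on at most $23L$ genes. So the method of conditional expectations finds a suitable $P$ in polynomial time.
\end{proof}

\begin{claim}\label{cl:jobs}
The steps of a batch cut pairwise disjoint sets of links of the genome at the start of the batch. The good steps are jobs, with their own patterns, on pairwise disjoint sets of strands of this genome.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:jobs}]
The links of a step are not near, so their extremities are unmarked. This gives the first statement.

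Consider a good step and the genome $B'$ to which it is applied. Each of its links has a port in the window on either side. So the link lies on a strand of $B'$ that is contained in these two windows, and this strand has no marked extremity. Thus no earlier step of the batch has cut or created a link of this strand. The strand is therefore present at the start of the batch, and no earlier step of the batch uses it.

Concatenate the strands cut by the step in the order and orientation in which they appear on $B'$. The links of the step cut the resulting circle into blocks that are arranged as on $B'$. The open block contains a port on $B'$, so here it contains a junction. Hence the step is a job with its pattern.
\end{proof}

By Claim~\ref{cl:jobs}, the steps of a batch can be performed in any order. We perform the good steps first, one pattern at a time. The number of patterns with at most $11$ blocks is an absolute constant. So the good steps of a batch take $\Oh(1)$ rounds, each with at most $k$ members, and the total number of members is at most the sum of their prices plus $\Oh(1)$. Then we perform each bad step by at most seven $2$-breaks. Here and below, $\Oh(\cdot)$ hides only absolute constants.

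\medskip
\noindent\textbf{The gluing.}
Let $\mathcal{R}_1,\ldots,\mathcal{R}_h$ be the rounds of all batches, so that $h=\Oh(b)$. They do not depend on any gluing, and we use a single gluing for all of them.

\begin{claim}\label{cl:gluing}
In polynomial time we can find a gluing $\gamma$ with
$$\sum_{i=1}^h\cost(\mathcal{R}_i,\gamma)\leq(1+\eta)\sum_{i=1}^h|\mathcal{R}_i|+hC(\eta),$$
together with sequences of moves that realize these costs.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:gluing}]
By Lemma~\ref{lem:round}, the inequality holds in expectation for a uniformly random $\gamma$. The cost of a round depends only on its induced gluing, and the reduced genomes have at most $6k$ genes. Hence we can compute by brute force the cost and an optimal sequence of moves for every possible induced gluing.

Suppose that some edges of $\gamma$ are fixed. They determine some edges of the induced gluing of a round, and we find these by following paths. By symmetry, the rest of the induced gluing is uniformly random. So the conditional expectations are computable in polynomial time. We fix the edges of $\gamma$ one at a time without increasing the expectation.
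\end{proof}

We can now describe the output. We transform $B\cup\gamma_0$ into $B\cup\gamma$ by at most $|P|$ $2$-breaks. We follow the batches, executing the rounds by Claim~\ref{cl:gluing} and the bad steps by $2$-breaks, and then we make the final $2$-breaks. This gives $G\cup\gamma$, which we transform into $G\cup\gamma_0$ by at most $|P|$ $2$-breaks. By~\eqref{eq:prices} and Claims~\ref{cl:ports} and~\ref{cl:gluing}, the number of moves is at most
$$(1+\eta)\Big(\tfrac{7}{4}\lambda+\tfrac{21}{4}f\Big)+8\eta\lambda+\Oh\big(b\,C(\eta)\big)=\Big(\tfrac{7}{4}+\Oh(\eta)\Big)\lambda+\Oh\big(f+C(\eta)\big).$$
The genomes $B\cup\gamma_0$ and $G\cup\gamma_0$ are connected, so Lemma~\ref{lem:circles} turns the moves into reversals and transpositions. Deleting the second half of every port gives a sequence from $B$ to $G$. It remains to choose $\eta$ small enough compared with $\varepsilon$.
\end{proof}

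We are ready to prove the main result.

\medskip
\noindent\textbf{Theorem~\ref{thm:main}.}
\emph{For every $\varepsilon>0$, \probRT has a deterministic polynomial-time $(7/4+\varepsilon)$-approximation algorithm.}

\begin{proof}
Let $B$ and $G$ be the circles of $\pi$ and of the identity. Apply Theorem~\ref{thm:lambda} with $\varepsilon/2$, and let $C$ be its constant. By Lemma~\ref{lem:lower}, we get at most $(7/4+\varepsilon/2)\,d(B,G)+C$ operations. This is within the required ratio if $d(B,G)\geq 2C/\varepsilon$. We also try all sequences of fewer than $2C/\varepsilon$ operations, which takes polynomial time, and we return the shortest solution found.
\end{proof}

In the unsigned version of the problem, the elements have no signs, and a reversal only reverses their order.

\begin{corollary}\label{cor:unsigned}
For every $\varepsilon>0$, sorting unsigned permutations by reversals and transpositions has a deterministic polynomial-time $(21/8+\varepsilon)$-approximation algorithm.
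\end{corollary}

\begin{proof}
Put $\pi_0=0$ and $\pi_{n+1}=n+1$, and let $\beta$ be the number of indices $i$ with $|\pi_{i+1}-\pi_i|\neq 1$. An operation decreases $\beta$ by at most three, so the optimum is at least $\beta/3$. Give negative signs to $\pi_i$ and $\pi_{i+1}$ whenever $\pi_{i+1}=\pi_i-1$, and give positive signs to all other elements. All but $\beta$ links of this signed permutation are links of the identity, so $\lambda\leq\beta/2$. By Theorem~\ref{thm:lambda}, it is sorted by at most $(7/4+\varepsilon/3)\beta/2+C$ operations, where $C$ is a constant. The same operations sort $\pi$. Instances with a bounded optimum are again solved by exhaustive search.
\end{proof}

\section{Conclusion}\label{sec:concl}
We showed that \probRT can be approximated within $7/4+\varepsilon$. The analysis uses only the lower bound $\lambda$, and so one may ask how far this bound can take us. The following example shows that it cannot certify a ratio below $5/3$. Together with the argument of Section~\ref{sec:alg}, it also explains why the price $5/3$ appears in Lemma~\ref{lem:transrev}.

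\begin{proposition}\label{prop:limit}
The permutation $(-1,-2,3,-4,-5,6,\ldots,-(3k-2),-(3k-1))$ has $\lambda=k$ and needs at least $5k/3$ reversals and transpositions.
\end{proposition}

\begin{proof}
The breakpoint graph consists of $k$ triples, one for each segment $3i,-(3i+1),-(3i+2),3i+3$, where the gene $3k$ is the gene $0$. Fix a sorting sequence. Start with the partition of the extremities into the $k$ triples, and let every operation unite the classes whose links it cuts. Every cycle always lies in a single class. Consider a final class made of $j$ triples, and let $m$ operations act on it.

Suppose that an operation cuts $a$ cycles and produces $a'$ cycles. Then $a+a'\leq 4$ for a transposition, and $a+a'\leq 3$ for a reversal. Hence an operation that reduces the number of classes by $h$ adds at most $2-2h$ cycles. The number of cycles in our class grows from $j$ to $3j$, so $2j\leq 2m-2(j-1)$. Thus $m\geq 2j-1$, which is at least $5j/3$ for $j\geq 3$.

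Let $j\leq 2$, and suppose that $m=2j-1$. Then all inequalities above are tight, so all $m$ operations are transpositions. Exactly $j-1$ of them turn two cycles into two, and the others turn one cycle into three. If the first operation turns one cycle into three, it creates a cycle of length one. Otherwise it closes a part of a triple into a cycle of length one or two. Length two is impossible, because all later operations split a cycle into three. So in both cases the first operation turns an edge of an intact triple into a link. Two edges of such a triple are twisted, and a transposition cannot create them. The third edge would close the genes $3i+1$ and $3i+2$ into a separate circle. This contradiction shows that $m\geq 2j$ for $j\leq 2$. Summing over the final classes completes the proof.
\end{proof}

Thus the largest asymptotic ratio between the distance and $\lambda$ lies between $5/3$ and $7/4$, and we do not know its value. Our argument is tight only in Lemmas~\ref{lem:plain}, \ref{lem:cycle}, and~\ref{lem:path}, all of which concern triples of rank one. Can these triples be handled at price $5/3$ as well? A ratio below $5/3$, such as the ratio $3/2$ that is known when transreversals are allowed~\cite{HS05}, would need a new lower bound.

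Our saving appears only when the distance is very large, because Lemma~\ref{lem:round} relies on Ramsey-type arguments. It would be interesting to find an algorithm that beats the factor $2$ and is practical for chromosomes of realistic size.

\end{document}
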